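\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ima}{Im}

\title{A short proof of asymptotic stability of the kink\\
for relativistic Ginzburg--Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Kopylova and Komech that a small odd
perturbation of a standing kink scatters to a free Klein--Gordon wave in the
energy norm. The damping of the internal mode is obtained by computing the
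energy it loses in one period. Normal forms, singular resolvents, virial
bounds and $L^1\to L^\infty$ estimates are not needed. The argument requires
less of the initial data and of the potential, and improves the decay of the
remainder from $|t|^{-1/3}$ to $|t|^{-1/2}$.
\end{abstract}

\section{Introduction}

We reprove the theorem of Kopylova and Komech \cite{KK} on the asymptotic
stability of the standing kink for the equation
\begin{equation}\label{eq}
\ddot\psi(x,t)=\psi''(x,t)+F(\psi(x,t)),\qquad x\in\R,\qquad F=-U'.
\end{equation}
Here $\psi$ is real, and $U$ has two wells which are almost exactly parabolic.

\medskip\noindent
{\bf Condition U1.} {\it The function $U$ is smooth and even. There are
$a,m>0$ such that $U(\psi)>0$ for $\psi\ne\pm a$, and}
\begin{equation}\label{flat}
U(\psi)=\frac{m^2}2(\psi\mp a)^2+O(|\psi\mp a|^{2k}),\qquad\psi\to\pm a.
\end{equation}

The kink is the odd solution of $s''=U'(s)$ with $s(\pm\infty)=\pm a$. It
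approaches these limits exponentially. Linearization at $s$ leads to the
operator
\[
H=-\frac{d^2}{dx^2}+m^2+V(x),\qquad V=U''(s)-m^2 .
\]
We consider odd solutions only, and $H$ always acts on odd functions.

\medskip\noindent
{\bf Condition U2.} {\it The discrete spectrum of $H$ is a single simple
eigenvalue $\mu^2$, with $m/2<\mu<m$. The threshold $m^2$ is neither an
eigenvalue nor a resonance: the equation $Hh=m^2h$ has no bounded odd solution
$h\ne0$.}

\medskip\noindent
{\bf Condition U3} (Fermi Golden Rule). {\it Let $\vp$ be the real
eigenfunction for $\mu^2$, and let $\vp_*\ne0$ be an odd solution of
$H\vp_*=4\mu^2\vp_*$. Then}
\[
\int_0^\infty\vp_*(x)F''(s(x))\vp^2(x)\,dx\ne0 .
\]

Under these conditions with $k=7$, it is shown in \cite{KK} that odd solutions
starting near the kink satisfy
\begin{equation}\label{as}
(\psi(t),\dot\psi(t))=(s,0)+W_0(t)\Phi_\pm+r_\pm(t),\qquad t\to\pm\infty,
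\end{equation}
where $W_0(t)$ is the free Klein--Gordon group of mass $m$, and
$r_\pm=O(|t|^{-1/3})$ in $H^1\oplus L^2$. We obtain \eqref{as} with $k=6$, for
a larger class of data, and with $r_\pm=O(|t|^{-1/2})$.

The earlier work closest to ours falls into three groups.

\medskip\noindent
$\bullet$ {\it Radiation damping and normal forms.}
The resonant transfer of energy from a bound state to the continuum was
established by Sigal \cite{Si}, Buslaev and Perelman \cite{BP}, Soffer and
Weinstein \cite{SW}, and Buslaev and Sulem \cite{BS}. The proof in \cite{KK}
follows this line. It brings the equations for both the internal mode and the
field to normal form, and closes a system of three majorants. It uses the
weighted energy decay of \cite{KK10}, a further decay estimate for a resolvent
evaluated on the continuous spectrum, an $L^1\to L^\infty$ estimate, a virial
bound and orbital stability.

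\medskip\noindent
$\bullet$ {\it Virial methods.}
Kowalczyk, Martel and Mu\~noz \cite{KMM} proved asymptotic stability of the
$\phi^4$ kink under odd perturbations in the energy space. Other models, several
internal modes and moving kinks are treated in \cite{KM,CM,CLY}. These results
do not need \eqref{flat}. They give convergence on bounded intervals, without a
rate, and do not yield \eqref{as}.

\medskip\noindent
$\bullet$ {\it Low powers at infinity.}
Delort and Masmoudi \cite{DM} obtained dispersive estimates near the $\phi^4$
kink on long finite time intervals. Chen, Diebou, Kairzhan and Pusateri
\cite{CDKP} recently proved decay and scattering when the nonlinearity at
infinity is only quartic, for weighted data of high regularity satisfying a
``resonance dominated'' condition. They use a renormalized amplitude, refined
smoothing estimates and multilinear distorted Fourier analysis. Our argument
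does not reach such low powers.

\medskip
We keep from \cite{SW,KK} the splitting of the solution into an oscillator and
a field, and the use of a continuity argument. The simplification comes from
three changes.

\medskip\noindent
i) We make no normal form transformation. The self-interaction of the oscillator
is conservative, so we include it in the energy $\cE$ of the oscillator. The
field acts back through a convolution with an integrable scalar kernel.
Integrating over a time $\ell=\pi/\mu$, the period of the square of the
oscillation, removes all nonresonant terms at once and gives
\[
\cE(t)-\cE(t-\ell)\approx-\gamma\,\cE(t)^2,\qquad\gamma>0 .
\]
The idea of averaging is classical \cite{BM}, and a formal energy balance for
the $\phi^4$ kink is due to Manton and Merabet \cite{MM}. Here the balance is
proved with an error bound and is used directly in the continuity argument.

\medskip\noindent
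ii) All sources are measured in the single norm $\|(1+|x|)h\|_{L^2}$, and no
derivative of a source is estimated. A cutoff in time turns the initial data
into one more source. As a result, crude linear estimates are enough, and we
prove them in full. They are elementary relatives of those in
\cite{KK10,EKMT,Ko}.

\medskip\noindent
iii) Scattering follows from Kato's smoothing estimate \cite{Ka}, which for odd
free waves is a consequence of Plancherel's theorem. No asymptotic formula for
the oscillator is required. Smoothing estimates have been used for related
purposes in \cite{BC,CDKP}.

\medskip
Section \ref{s-main} states the theorem, and Section \ref{s-lin} the linear
estimates. The solution is decomposed in Section \ref{s-dec} and bounded in
Section \ref{s-maj}. The asymptotics are derived in Section \ref{s-as}. The two
appendices prove the linear estimates. We use no result of \cite{KK}, and we
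quote only textbook facts.

\section{Main result}\label{s-main}

Odd functions are identified with their restrictions to $x>0$. We write
$\jb{\cdot,\cdot}$ for the scalar product of $L^2(0,\infty)$, and
$\jb x=1+|x|$. The positive constants $C$, $c$, and those in $O(\cdot)$, depend
only on $U$ and may change from line to line.

\begin{definition}
For $\sigma\ge0$, let $L^2_\sigma$ and $E_\sigma$ be the spaces of odd functions
and of pairs of odd functions with finite norms
\[
\|h\|_{L^2_\sigma}=\|\jb x^\sigma h\|_{L^2},\qquad
\|(\Psi,\Pi)\|_{E_\sigma}=\|\Psi\|_{L^2_\sigma}+\|\jb x^\sigma\Psi'\|_{L^2}
+\|\Pi\|_{L^2_\sigma}.
\]
The energy space is $E=E_0$.
\end{definition}

Put $\Psi=\psi-s$ and $X=(\Psi,\dot\Psi)$. The following is standard; see
\cite{Re}.

\begin{pro}\label{wp}
For $X_0\in E_1$, equation \eqref{eq} has a unique solution with
$X\in C(\R,E)$ and $X(0)=X_0$. Moreover $X\in C(\R,E_1)$. If
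$\|X_0\|_{E_1}\le1$, then $\|X(t)\|_{E_1}\le C\|X_0\|_{E_1}$ for $0\le t\le1$.
\end{pro}

Indeed, $W_0(t)$ is a strongly continuous group on $E$ and on $E_1$. The source
$F(s+\Psi)-F(s)+m^2\Psi$ vanishes at $\Psi=0$, and is Lipschitz in $L^2$ and in
$L^2_1$ on sets bounded in $L^\infty$. Energy conservation and $U\ge0$ bound
$\dot\Psi$ and $\Psi'$ in $L^2$, hence bound $\Psi$ in $H^1\subset L^\infty$ on
finite time intervals. The contraction principle and Gronwall's inequality
therefore apply.

\begin{theorem}\label{main}
Assume U1--U3 with $k\ge6$. There is $d>0$ such that, whenever
$\|X_0\|_{E_1}\le d$, the asymptotics \eqref{as} hold with some $\Phi_\pm\in E$
and
\begin{equation}\label{rate}
\|r_\pm(t)\|_E\le C|t|^{-1/2},\qquad\pm t\ge1 .
\end{equation}
\end{theorem}

The main theorem of \cite{KK} assumes $k=7$ and smallness of $X_0$ both in
$E_\sigma$, $\sigma>5/2$, and in $W^{2,1}\oplus W^{1,1}$. It is therefore
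contained in Theorem \ref{main}. By time reversal we need only consider
$t\to+\infty$.

\section{Linearization at the kink}\label{s-lin}

\subsection{The equation for the perturbation}

The function $\Psi$ satisfies
\[
\ddot\Psi+H\Psi=N(\Psi),\qquad N(u)=F(s+u)-F(s)-F'(s)u .
\]
By U1 and U2, the functions $V$, $F''(s)$ and $\vp$ decay exponentially. Since
$U$ is smooth and $k\ge6$, \eqref{flat} gives
$|F'''(\psi)|\le C|\psi-a|^8$ on bounded sets. Taylor's formula shows that, for
$x>0$ and $|u|,|v|,|f|\le1$,
\begin{align}
|N(u)-\tfrac12F''(s)u^2|&\le C\big(e^{-cx}|u|^3+|u|^{11}\big),\label{N1}\\
|N(v+f)-N(v)-F''(s)vf|&\le C\big(v^2|f|+f^2\big).\label{N2}
\end{align}

\subsection{Spectral representation}

Normalize $\jb{\vp,\vp}=1$, and put $Ph=h-\jb{h,\vp}\vp$ and
$\om=\om(\xi)=\sqrt{\xi^2+m^2}$. Let $e^{i\xi x}n(x,\xi)$ be the Jost solution
of $Hh=\om^2h$, with $n\to1$ as $x\to+\infty$. For real $\xi$ we have
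$n(0,\xi)\ne0$. If $\xi\ne0$, this is because the Jost solution and its
conjugate have nonzero Wronskian. If $\xi=0$, it is the threshold condition in
U2. Define
\begin{equation}\label{eta}
\eta(x,\xi)=\Ima\big[\theta(\xi)e^{i\xi x}n(x,\xi)\big],\qquad
\theta(\xi)=\sqrt{\frac2\pi}\,\frac{\overline{n(0,\xi)}}{|n(0,\xi)|}.
\end{equation}
For $\xi>0$ this is a nonzero solution of $H\eta=\om^2\eta$ with
$\eta(0,\xi)=0$.

We use the classical eigenfunction expansion for the Dirichlet problem on the
half-line, valid for real $V$ with $\jb xV\in L^1$; see \cite[Chapter 4]{Ya}.
In our setting it states that the transform
\[
\tilde h(\xi)=\int_0^\infty\eta(x,\xi)h(x)\,dx
\]
vanishes on $\vp$, maps $PL^2$ unitarily onto $L^2(0,\infty)$, and turns $H$
into multiplication by $\om^2$. Thus the propagator
$G(t)=H^{-1/2}\sin(tH^{1/2})P$ is given by
\begin{equation}\label{G}
G(t)h(x)=\int_0^\infty\frac{\sin t\om}{\om}\,\eta(x,\xi)\tilde h(\xi)\,d\xi .
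\end{equation}

\subsection{Decay estimates}

Let $G_0(t)=B^{-1}\sin tB$, $B=(-d^2/dx^2+m^2)^{1/2}$, be the free propagator.
The next two propositions are proved in Appendices \ref{a-loc} and \ref{a-free}.

\begin{pro}\label{loc}
For $x,t\ge0$,
\begin{equation}\label{locest}
|G(t)h(x)|\le C\jb x^3\jb t^{-1}\|h\|_{L^2_1},\qquad
|G(t)h(x)|\le C\jb x^3\jb t^{-3/2}\|h\|_{L^2_2}.
\end{equation}
\end{pro}

\begin{pro}\label{free}
i) For $t\ge0$,
\begin{equation}\label{freeest}
\|G_0(t)h\|_{L^\infty}\le C\jb t^{-1/4}\|h\|_{L^2_1},\qquad
\|G_0(t)h\|_{L^2_1}\le C\jb t\,\|h\|_{L^2_1}.
\end{equation}
ii) For every compact interval $I$ and every $Q\in C(I,L^2_1)$,
\begin{equation}\label{kato}
\Big\|\int_IW_0(-\tau)(0,Q(\tau))\,d\tau\Big\|_E^2
\le C\int_I\|Q(\tau)\|_{L^2_1}^2\,d\tau .
\end{equation}
\end{pro}

\section{Decomposition of the dynamics}\label{s-dec}

\subsection{Removal of the initial data}

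Let $T\ge2$ be a large number, to be chosen depending only on $U$, and set
\[
\rho(t)=\frac1{T+\max(t,0)} .
\]
Fix a smooth function $\chi(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$.
Then $u=\chi\Psi$ vanishes for $t\le0$, equals $\Psi$ for $t\ge1$, and solves
\[
\ddot u+Hu=N(u)+g,\qquad
g=2\dot\chi\dot\Psi+\ddot\chi\Psi+\chi N(\Psi)-N(\chi\Psi).
\]
The source $g$ vanishes for $t\notin(0,1)$, and $\|g\|_{L^2_1}\le Cd$ by
Proposition \ref{wp}. Given $T$, we take $d$ so small that
\begin{equation}\label{g}
\|g(t)\|_{L^2_1}\le\rho(t)^2,\qquad t\in\R .
\end{equation}

\subsection{The oscillator and the field}

Write $u=z(t)\vp+f$ with $f=Pu$, and define $q$ and $R$ by
\[
q=\tfrac12F''(s)\vp^2,\qquad N(u)+g=z^2q+R .
\]
Projecting the equation on $\vp$ and on $PL^2$ gives
\begin{align}
\ddot z+\mu^2z&=\jb{z^2q+R,\vp},\label{z}\\
f(t)&=\int_0^tG(t-\tau)\big[z^2(\tau)q+R(\tau)\big]\,d\tau .\label{f}
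\end{align}
We shall also regard $f$ as a solution of the free equation with zero data:
\begin{equation}\label{f0}
\ddot f-f''+m^2f=Q,\qquad Q=P(z^2q+R)-Vf .
\end{equation}
The energy of the oscillator, including its self-interaction, is
\begin{equation}\label{E}
\cE=\frac{\dot z^2+\mu^2z^2}2-\int_0^z\jb{N(\zeta\vp),\vp}\,d\zeta .
\end{equation}
The integral here is $O(|z|^3)$ for small $z$, and \eqref{z} implies
\begin{equation}\label{Edot}
\dot\cE=\dot z\,\jb{N(u)-N(z\vp)+g,\vp}.
\end{equation}

\subsection{The memory kernel}

The field acts on the oscillator through the kernel $K(t)=\jb{G(t)q,q}$. We
write $K*v(t)=\int_0^\infty K(r)v(t-r)\,dr$.

\begin{lemma}\label{kernel}
We have $|K(t)|\le C\jb t^{-3/2}$ and
$\Gamma:=\int_0^\infty K(r)\sin(2\mu r)\,dr>0$.
\end{lemma}

\begin{proof}
Since $q$ decays exponentially, the bound follows from \eqref{locest}. By
\eqref{G} and $d\xi/\om=d\om/\xi$,
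\[
K(r)=\int_m^\infty\sin(r\om)\,\frac{\tilde q(\xi)^2}{\xi}\,d\om .
\]
The density $\tilde q^2/\xi$ is integrable in $\om$ and continuous at
$\om=2\mu>m$, and $K$ is integrable. Inversion of the sine transform gives
$\Gamma=\pi\tilde q(\xi_*)^2/(2\xi_*)$, where $\om(\xi_*)=2\mu$. Finally,
$\eta(\cdot,\xi_*)$ is a nonzero multiple of $\vp_*$, so
$\tilde q(\xi_*)\ne0$ by U3.
\end{proof}

\section{Majorants}\label{s-maj}

\subsection{The two bounds}

Define the constants
\[
\ell=\pi/\mu,\qquad\gamma=\pi\Gamma/\mu^4,\qquad A=3\ell/\gamma .
\]
We shall show that, if $T$ is large, then for all $t$
\begin{equation}\label{B}
\cE(t)\le A\rho(t),\qquad\|R(t)\|_{L^2_1}\le\rho(t)^{5/4}.
\end{equation}
Both left-hand sides are continuous and vanish for $t\le0$. In the next two
subsections we assume \eqref{B} for $t\le t_*$, and take $T$ sufficiently large.
All constants are independent of $T$ and $t_*$.

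Choose $\delta>0$ so that the integral in \eqref{E} has modulus at most
$\mu^2z^2/4$ for $|z|\le\delta$. If $A/T<\mu^2\delta^2/4$, then \eqref{B}
prevents $|z|$ from reaching $\delta$. Hence
\begin{equation}\label{zb}
z^2+\dot z^2\le C\rho,\qquad t\le t_* .
\end{equation}

We need three convolution inequalities, valid for $t\ge0$:
\begin{align}
\int_0^t\jb{t-\tau}^{-5/4}\rho(\tau)\,d\tau&\le C\rho(t),\label{c1}\\
\int_0^t\jb{t-\tau}^{-1}\rho(\tau)^{5/4}\,d\tau&\le CT^{-1/8}\rho(t),\label{c2}\\
\int_0^t\jb{t-\tau}^{-1/4}\rho(\tau)\,d\tau&\le C\rho(t)^{1/4}|\log\rho(t)|.
\label{c3}
\end{align}
To check them, put $w=\jb{t-\tau}^{-1}+\rho(\tau)$. The identity
$\rho(\tau)=\rho(t)+(t-\tau)\rho(t)\rho(\tau)$ gives
$\jb{t-\tau}^{-1}\rho(\tau)\le\rho(t)w$. So the three integrands are at most
$\rho(t)w^{5/4}$, $T^{-1/8}\rho(t)w^{9/8}$ and $\rho(t)^{1/4}w$. The integrals
of $w^{5/4}$ and $w^{9/8}$ over $[0,t]$ are bounded, and that of $w$ is at most
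$2|\log\rho(t)|$.

\subsection{Estimates of the field and the remainder}

\begin{lemma}\label{field}
For $t\le t_*$ we have $\|u\|_{L^\infty}+\|f\|_{L^\infty}\le1$, and
\begin{gather}
|f|\le C\jb x^3\rho,\qquad\jb{q,f}=K*z^2+O(T^{-1/8}\rho),\label{floc}\\
\|Q\|_{L^2_1}\le C\rho,\label{Q}\\
\|R\|_{L^2_1}\le C\rho^{3/2}|\log\rho|^{11}.\label{R}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step i)} Apply Proposition \ref{loc} to \eqref{f}. By \eqref{zb} and
\eqref{c1}, the term $z^2q$ contributes $O(\jb x^3\rho)$ to $f$. Its
contribution to $\jb{q,f}$ is exactly $K*z^2$, because $z=0$ for $t\le0$. By
\eqref{B} and \eqref{c2}, the term $R$ contributes $O(\jb x^3T^{-1/8}\rho)$ to
$f$. This proves \eqref{floc}. Since $V$ decays exponentially and $P$ is bounded
on $L^2_1$, \eqref{Q} follows.

\smallskip\noindent
{\it Step ii)} By \eqref{f0}, $f(t)=\int_0^tG_0(t-\tau)Q(\tau)\,d\tau$. Use
\eqref{freeest}, \eqref{Q}, \eqref{c3} and the bound
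$\int_0^t\jb{t-\tau}\rho(\tau)\,d\tau\le\rho(t)^{-1}|\log\rho(t)|$. They give
\[
\|f\|_{L^\infty}\le C\rho^{1/4}|\log\rho|,\qquad
\|f\|_{L^2_1}\le C\rho^{-1}|\log\rho| .
\]
By \eqref{zb}, the same bounds hold for $u$. In particular
$\|u\|_{L^\infty}+\|f\|_{L^\infty}\le1$ for large $T$.

\smallskip\noindent
{\it Step iii)} We have
\[
R-g=\big[N(u)-\tfrac12F''(s)u^2\big]+\tfrac12F''(s)\big(2z\vp f+f^2\big).
\]
Step i) gives $|u|\le C\jb x^3\rho^{1/2}$. Hence, by \eqref{N1},
$|R-g|\le Ce^{-cx}\rho^{3/2}+C|u|^{11}$. By Step ii),
\[
\|u^{11}\|_{L^2_1}\le\|u\|_{L^\infty}^{10}\|u\|_{L^2_1}
\le C\rho^{3/2}|\log\rho|^{11}.
\]
Together with \eqref{g}, this proves \eqref{R}.
\end{proof}

\subsection{The energy lost in one period}

\begin{lemma}\label{loss}
For $0\le t\le t_*$,
\begin{equation}\label{balance}
\cE(t)-\cE(t-\ell)=-\gamma\,\cE(t)^2+O\big(T^{-1/16}\rho(t)^2\big).
\end{equation}
\end{lemma}

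\begin{proof}
{\it Step i)} By \eqref{N2}, \eqref{g}, \eqref{zb} and \eqref{floc}, the scalar
product in \eqref{Edot} equals $2z\jb{q,f}+O(\rho^2)$. The second formula in
\eqref{floc} then gives, at all times up to $t_*$,
\begin{equation}\label{memory}
\dot\cE=2z\dot z\,(K*z^2)+O(T^{-1/8}\rho^2).
\end{equation}

\noindent
{\it Step ii)} Fix $t$, and from now on write $\rho=\rho(t)$. Let
$y(\tau)=\alpha\cos\mu(\tau-\tau_0)$ be the harmonic oscillation with
$y(t)=z(t)$ and $\dot y(t)=\dot z(t)$. By \eqref{E} and \eqref{zb},
\begin{equation}\label{alpha}
\alpha^2\le C\rho,\qquad\mu^2\alpha^2=2\cE(t)+O(\rho^{3/2}).
\end{equation}
We show that $z$ can be replaced by $y$ in \eqref{memory}. Put $L=T^{1/4}$. For
large $T$ we have $L\ge\ell$, and $\rho(\tau)\le2\rho$ on $[t-2L,t]$. On this
interval $\ddot z+\mu^2z=O(\rho)$ by \eqref{z}, so
$|z-y|+|\dot z-\dot y|\le CL\rho$. Consequently
\begin{equation}\label{close}
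|z^2-y^2|+|z\dot z-y\dot y|\le CL\rho^{3/2}\le CT^{-1/4}\rho
\qquad\text{on }[t-2L,t].
\end{equation}
Let $\tau\in[t-\ell,t]$, and split the integral $K*(z^2-y^2)(\tau)$ at $r=L$.
For $r\le L$ use \eqref{close}. For $r\ge L$ use
$|K(r)|\le CL^{-1/4}\jb r^{-5/4}$, together with \eqref{zb}, \eqref{c1} and
\eqref{alpha}. The result is
\[
|K*(z^2-y^2)(\tau)|\le C\big(T^{-1/4}+L^{-1/4}\big)\rho\le CT^{-1/16}\rho .
\]
Since $y\dot y$ and $K*z^2$ are $O(\rho)$ on $[t-\ell,t]$, integration of
\eqref{memory} yields
\begin{equation}\label{frozen}
\cE(t)-\cE(t-\ell)=\int_{t-\ell}^t2y\dot y\,(K*y^2)\,d\tau+O(T^{-1/16}\rho^2).
\end{equation}

\noindent
{\it Step iii)} Put $\vartheta=2\mu(\tau-\tau_0)$. Then
$y^2=\frac12\alpha^2(1+\cos\vartheta)$, so
\[
2y\dot y=-\mu\alpha^2\sin\vartheta,\qquad
K*y^2=\tfrac12\alpha^2\big(b_0+b_1\cos\vartheta+\Gamma\sin\vartheta\big),
\]
with constants $b_0$ and $b_1$. As $\tau$ runs through $[t-\ell,t]$, the angle
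$\vartheta$ increases by $2\pi$. Only the term with $\sin^2\vartheta$ survives
the integration, and the integral in \eqref{frozen} equals
$-\frac\pi4\Gamma\alpha^4$. By \eqref{alpha}, this is
$-\gamma\,\cE(t)^2+O(\rho^{5/2})$.
\end{proof}

\subsection{Bounds for all times}

\begin{pro}\label{global}
If $T$ is large enough, then \eqref{B} holds for all $t$. Hence so do
\eqref{zb} and \eqref{Q}.
\end{pro}

\begin{proof}
Otherwise there is a first time $t_*>0$ at which one of the inequalities
\eqref{B} becomes an equality. Write $\rho=\rho(t_*)\le1/T$. For large $T$,
\eqref{R} gives $\|R(t_*)\|_{L^2_1}<\rho^{5/4}$. Therefore $\cE(t_*)=A\rho$.
Since $\cE(t_*-\ell)\le A\rho(t_*-\ell)$, we get
\[
\cE(t_*)-\cE(t_*-\ell)\ge-A\big(\rho(t_*-\ell)-\rho\big)
\ge-A\ell\,\rho\,\rho(t_*-\ell)\ge-2A\ell\rho^2 .
\]
On the other hand, $\gamma A=3\ell$, so \eqref{balance} shows that the left-hand
side is at most $(-3A\ell+CT^{-1/16})\rho^2$. For large $T$ this is a
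contradiction.
\end{proof}

\section{Soliton asymptotics}\label{s-as}

We now prove Theorem \ref{main}. Fix $T$ as in Proposition \ref{global}, and
then $d$ as in \eqref{g}. By \eqref{f0},
\[
(f(t),\dot f(t))=W_0(t)\Phi(t),\qquad
\Phi(t)=\int_0^tW_0(-\tau)(0,Q(\tau))\,d\tau .
\]
For $t'>t\ge0$, the estimates \eqref{kato} and \eqref{Q} give
\[
\|\Phi(t')-\Phi(t)\|_E^2\le C\int_t^\infty\rho(\tau)^2\,d\tau=C\rho(t).
\]
Thus $\Phi(t)$ has a limit $\Phi_+\in E$, and
$\|\Phi(t)-\Phi_+\|_E\le C\rho(t)^{1/2}$. For $t\ge1$ we have
$\psi=s+z\vp+f$, so \eqref{as} holds with
\[
r_+(t)=(z(t)\vp,\dot z(t)\vp)+W_0(t)\big(\Phi(t)-\Phi_+\big).
\]
The group $W_0(t)$ is uniformly bounded on $E$. Using \eqref{zb}, we conclude
that $\|r_+(t)\|_E\le C\rho(t)^{1/2}\le Ct^{-1/2}$, which is \eqref{rate}.\qed

\appendix

\section{Proof of Proposition \ref{loc}}\label{a-loc}

{\it Step i)} The function $n$ solves the Volterra equation
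\[
n(x,\xi)=1+\int_x^\infty\frac{e^{2i\xi(y-x)}-1}{2i\xi}\,V(y)n(y,\xi)\,dy,
\qquad x\ge0 .
\]
In a strip $|\Ima\xi|\le\varepsilon$, the fraction is bounded by
$C\jb\xi^{-1}\jb ye^{2\varepsilon y}$. As $V$ decays exponentially, the Volterra
series converges in this strip when $\varepsilon$ is small. Its sum is analytic
in $\xi$, and $|n-1|\le Ce^{-cx}\jb\xi^{-1}$. By Cauchy's estimates,
\begin{equation}\label{jost}
|\partial_\xi^j(n-1)|\le Ce^{-cx}\jb\xi^{-1},\qquad\xi\in\R,\quad0\le j\le3 .
\end{equation}
Now $n(0,\xi)$ does not vanish on $\R$ and tends to $1$ at infinity. So $\theta$
and its first three derivatives are bounded, and \eqref{eta} gives
$|\partial_\xi^j\eta|\le C\jb x^j$ for $j\le3$. Also $\eta(x,0)=0$, because
$n(x,0)$ is real. Writing
$\eta/\xi=\int_0^1(\partial_\xi\eta)(x,r\xi)\,dr$ when $\xi\le1$, we obtain
\begin{equation}\label{etab}
|\partial_\xi^j(\eta/\xi)|\le C\jb x^3\jb\xi^{-1},\qquad\xi>0,\quad0\le j\le2 .
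\end{equation}
For real $h\in L^2_1$ we have $\tilde h(0)=0$ and
\[
\tilde h(\xi)=\Ima\Big[\theta(\xi)\int_0^\infty e^{i\xi x}h\,dx
+\theta(\xi)\int_0^\infty e^{i\xi x}(n-1)h\,dx\Big].
\]
Apply Plancherel's theorem to the first integral and \eqref{jost} to the second.
This gives
\begin{equation}\label{ht}
\|\tilde h\|_{H^j(0,\infty)}\le C\|h\|_{L^2_j},\qquad j=1,2 .
\end{equation}

\noindent
{\it Step ii)} For $t\le1$, the bounds \eqref{locest} follow from \eqref{G} and
the Cauchy--Schwarz inequality. Let $t\ge1$, fix $x$, and put
$b(\xi)=\tilde h(\xi)\eta(x,\xi)/\xi$. Then $b(0)=0$. By \eqref{etab},
\eqref{ht} and Cauchy--Schwarz,
\[
\sum_{i\le j}\|b^{(i)}\|_{L^1(0,\infty)}\le C\jb x^3\|h\|_{L^2_j},\qquad j=1,2 .
\]
Since $\om'=\xi/\om$, integration by parts in \eqref{G} gives
\[
G(t)h(x)=\int_0^\infty\sin(t\om)\,\om'\,b\,d\xi
=\frac1t\int_0^\infty\cos(t\om)\,b'\,d\xi .
\]
The first bound in \eqref{locest} follows. For the second, integrate by parts
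once more, using
\[
\sup_{\xi_1>0}\Big|\int_0^{\xi_1}\cos(t\om)\,d\xi\Big|\le Ct^{-1/2}.
\]
To see this inequality, note that the range $\xi\le t^{-1/2}$ contributes at
most $t^{-1/2}$. On the remaining range $t\om'$ is increasing and at least
$ct^{1/2}$, so van der Corput's first derivative test applies.\qed

\section{Proof of Proposition \ref{free}}\label{a-free}

i) On the whole line, $G_0(t)$ is convolution with
$\frac12J_0(m\sqrt{t^2-x^2})\,\mathbf 1_{|x|<t}$, and the Bessel function
satisfies $|J_0(r)|\le C\min(1,r^{-1/2})$. Since $t^2-x^2\ge t(t-|x|)$ for
$|x|<t$, the kernel is bounded by $C$ and also by
$Ct^{-1/4}\big|t-|x|\big|^{-1/4}$. The function $\big|t-|x|\big|^{-1/4}$ is
bounded in $L^\infty+L^2$ uniformly in $t$, while $L^2_1\subset L^1\cap L^2$.
This proves the first bound in \eqref{freeest}. The second holds because the
multiplier $\om^{-1}\sin t\om$ and its derivative in $\xi$ are $O(\jb t)$.

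\medskip\noindent
ii) Let $\hat h(\xi)=\int_0^\infty h(x)\sin(\xi x)\,dx$ for $\xi>0$. By
Cauchy--Schwarz,
\begin{equation}\label{trace}
|\hat h(\xi)|^2\le\|h\|_{L^2_1}^2\int_0^\infty\frac{\sin^2\xi x}{(1+x)^2}\,dx
\le C\min(1,\xi)\|h\|_{L^2_1}^2\le C\om'(\xi)\|h\|_{L^2_1}^2 .
\end{equation}
Put $Q_\lambda=\int_Ie^{i\lambda\tau}Q(\tau)\,d\tau$. Since $Q$ is real and
$W_0(-\tau)(0,Q)=(-B^{-1}\sin(\tau B)Q,\cos(\tau B)Q)$, the left-hand side of
\eqref{kato} is at most
\[
C\int_0^\infty\big|\widehat{Q_{\om(\xi)}}(\xi)\big|^2d\xi
\le C\int_m^\infty\|Q_\lambda\|_{L^2_1}^2\,d\lambda
\le C\int_I\|Q(\tau)\|_{L^2_1}^2\,d\tau .
\]
Here we used \eqref{trace} with the substitution $\lambda=\om(\xi)$, and then
Plancherel's theorem in $\tau$.\qed

\end{document}
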